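\documentclass[11pt,oneside]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{thmm}{Main Theorem}
\newtheorem*{ques}{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\title{An optimal open image theorem for one-parameter families of Drinfeld modules}
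\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\phi$ be a non-isotrivial family of Drinfeld modules of generic characteristic, of any rank, parametrized by a curve over a finitely generated field. We prove that there is a constant $c$ with the following property: at every level and for every $d$, all but finitely many fibres of degree at most $d$ have Galois image of index at most $cd$ in the generic image. The linear dependence on $d$ is best possible. The geometric statement behind this is that the gonality of a division curve of $\phi$ is proportional to its degree.

\section{Introduction}

Serre \cite{Se72} showed that an elliptic curve over a number field without complex multiplication has open adelic Galois image. Let $F$ be a global function field of characteristic $p$, and let $A$ be the ring of functions regular away from a place $\infty$. For Drinfeld $A$-modules the corresponding result is due to Pink and R\"utsche.

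\begin{theorem}[\cite{PR09}]
Let $\phi$ be a Drinfeld $A$-module of rank $r$ and generic characteristic over a finitely generated field $K$, with $\End_{\bar K}(\phi)=A$. Then the image of $\rho_\phi:G_K\to\GL_r(\widehat A)$ is open.
\end{theorem}

The image can be the whole group. For $A=\F_q[T]$ this was shown by Zywina \cite{Zy25} in rank $2$. Chen \cite{Ch21} showed it for
$$\phi_T(x)=Tx+x^{q^{r-1}}+T^{q-1}x^{q^r}$$
when $r$ is an odd prime, $q\equiv1\bmod r$ and $p$ is large. Ray \cite{Ra26} treats maximality for almost all Drinfeld modules. These results describe the typical member of a family. The opposite problem is to control the worst members.

\begin{ques}
How large can the index of the Galois image be, for members of a family that are defined over fields of degree $d$?
\end{ques}

Let $k$ be a finitely generated extension of $F$, and let $X$ be a smooth geometrically connected curve over $k$. Let $\phi$ be a Drinfeld $A$-module of rank $r$ over $X$, with structure map $A\subset k$. We assume that $\phi$ is \emph{non-isotrivial}: its geometric generic fibre cannot be defined over $\bar k$. For a nonzero ideal $\fa$, let $G_\fa\subseteq\GL_r(A/\fa)$ be the image of the \'etale fundamental group of $X$. Let $G_{\fa,x}\subseteq G_\fa$ be the Galois image of the fibre at a closed point $x$.

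A subgroup of index $n$ in $G_\fa$ defines a cover of $X$ of degree $n$. This cover has infinitely many points of degree $O(n)$, and their images $x\in X$ satisfy $[G_\fa:G_{\fa,x}]\geqslant n$. So no bound can be better than linear in $d$. Our main result is that a linear bound holds, in every rank and with no condition on $A$ or $p$.

\begin{thmm}
Let $\phi$ be as above and put $K=\bar k(X)$. There is a constant $c=c(\phi)$ such that the following statements hold.
\begin{enumerate}
\item[\rm(1)] For every finite extension $K'/K$, the adelic images satisfy
$$[\rho_\phi(G_K):\rho_\phi(G_{K'})]\leqslant c\cdot\gon(K').$$
\item[\rm(2)] For every $\fa\neq0$ and every $d\geqslant1$, all but finitely many closed points $x\in X$ with $[k(x):k]\leqslant d$ satisfy
$$[G_\fa:G_{\fa,x}]\leqslant c\,d.$$
\item[\rm(3)] Suppose that $\End_{\bar K}(\phi)=A$ and $p\nmid r$. Then for every finite set $S$ of primes, {\rm(2)} also holds for the images in $\prod_{\mathfrak l\in S}\PGL_r(A_{\mathfrak l})$.
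\end{enumerate}
\end{thmm}

By (1), a subextension of degree $n$ of $K(\phi_{\rm tors})/K$ has gonality between $n/c$ and $n\gon(K)$. As an example of (2), consider the family $Tx+x^{q^{r-1}}+u^{q-1}x^{q^r}$ with $u\ne0$. Its fibre at $u=T$ is the module of \cite{Ch21}, so under the hypotheses of that paper the index in (2) is the index in $\GL_r(A/\fa)$. Theorem \ref{mixed} extends (1) and (2) to products and to division points of sections, in ranks at least $3$.

The Main Theorem does not settle the analogue of Serre's uniformity problem. The constant $c$ depends on the family, and the finite exceptional set in (2) depends on $\fa$ and $d$.

For elliptic modular curves, linear growth of gonality is a theorem of Abramovich \cite{Ab96}. Cornelissen, Kato and Kool \cite{CKK15} gave the analogue for Drinfeld modular curves, which is essentially the case $r=2$. Ellenberg, Hall and Kowalski \cite{EHK12} derived gonality growth from expansion for general families in characteristic $0$. Cadoret and Tamagawa \cite{CT13,CT16} studied gonality and points of bounded degree for $\ell$-adic and mod $\ell$ representations. Our passage from expansion to gonality, and from gonality to points, follows the pattern of these papers.

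The difficulty for $r\geqslant3$ is to obtain expansion, since a curve in a Drinfeld modular variety carries no automorphic structure. We get it from property (T) for the discrete monodromy group $\Delta$ of the period lattice. Breuer and Pink \cite{BP05} proved that $\Delta$ has open adelic closure, and asked in their Question 1.2 whether $\Delta$ is arithmetic. In characteristic $0$, monodromy groups need not be arithmetic \cite{No86}. We need an affirmative answer, so we include a complete proof.

\begin{thm}\label{arith}
If $r\geqslant3$ and $\End_{\bar K}(\phi)=A$, then $\Delta$ is an arithmetic subgroup of $\SL_r(F)$.
\end{thm}

Two problems arise in the proof. The monodromy at a cusp is unipotent, but a priori it is only an $\F_p$-vector space, and such a group can be very sparse in its $A$-span. In sections 3 and 4 we show that it is an $A$-lattice up to finite index, using Poonen's duality \cite{Po96} and Zywina's Sato--Tate theorem \cite{Zy16}. The profinite version of this local question, over a local field, is studied in \cite{MP24}.

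In section 5 we show that one such lattice forces arithmeticity, unless the cusp resembles a cusp of a Hilbert modular variety. That exceptional case is the second problem. It is treated in section 6 with positive harmonic functions on Drinfeld's period domain. The Main Theorem is proved in section 7.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $\F_q$ is the constant field of $F$, and $T\in A$ is a fixed nonconstant element.
\item $F_\infty$ is the completion of $F$ at $\infty$, with $|a|=\#(A/a)$ for $a\in A$.
\item $C$ is the completed algebraic closure of $F_\infty$, and $\F=\bar\F_p\subset C$.
\item $\tau$ is the $p$-th power map, and $\wp=1-\tau$.
\item $(\sum c_i\tau^i)^*=\sum\tau^{-i}c_i$ is the adjoint. It reverses products.
\item $V_\infty=V\otimes_FF_\infty$ for an $F$-vector space $V$.
\item $f\ll g$ means $f\leqslant{\rm const}\cdot g$, and $f\asymp g$ means $f\ll g\ll f$.
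\end{itemize}
Analytic spaces are Berkovich spaces over $C$.

\subsection{Analytic monodromy}\label{mon}
A component $M$ of the moduli space over $C$ of rank $r$ Drinfeld modules with a nontrivial full level structure is affine, and $M^{\an}=\Gamma\backslash\Omega$ \cite{Dr74}. Here $\Lambda$ is a projective $A$-module of rank $r$, $V=\Lambda\otimes F$, and $\Gamma\subset\SL(\Lambda)$ is a principal congruence subgroup. The $C$-points of $\Omega$ are the injective $F_\infty$-linear maps $z:V_\infty\to C$ up to scalars. The group $\Gamma$ acts properly discontinuously on $\Omega$, and freely on its $C$-points. Every point $z\in\Omega$ gives a norm $N_z(v)=|z(v)|$ on $V_\infty$, defined up to a scalar.

Let $X\to M$ be a finite morphism from a smooth connected curve over $C$. Choose a connected component $\tX$ of $X^{\an}\times_{M^{\an}}\Omega$. Its stabilizer $\Delta\subseteq\Gamma$ is the \textbf{analytic monodromy group}, and $X^{\an}=\Delta\backslash\tX$. The connected finite covers of $X$ cut out by torsion points are the curves $\Delta'\backslash\tX$, where $\Delta'\subseteq\Delta$ contains the intersection of $\Delta$ with a congruence subgroup. Raising the level replaces $\Delta$ by such a subgroup.

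\begin{prop}[{\cite[Theorem 1.1]{BP05}}]\label{dense}
If the geometric generic fibre has endomorphism ring $A$, then the closure of $\Delta$ in $\SL(\Lambda\otimes\widehat A)$ is open. In particular $\Delta$ is Zariski dense in $\SL(V)$.
\end{prop}

\subsection{Functions on analytic curves}\label{curves}
We use the following standard facts about smooth analytic curves; see \cite{BPR13}.

Away from the zeros of an analytic function $h$, the function $\log|h|$ is piecewise affine with integer slopes. It is locally constant off a locally finite graph, and its slopes at each point sum to zero. We call a function \textbf{harmonic} if it is locally a constant plus a real linear combination of such functions. A harmonic function is constant near any local maximum.

The quotient by a finite group multiplies lengths near a point by at most the order of its stabilizer. Finite morphisms of curves are open and closed. A projective curve with good reduction is a tree.

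\subsection{The Sato--Tate representation}
Let $\psi$ be a Drinfeld module of generic characteristic over a finitely generated field $k_0$, and let $m=\deg_\tau\psi_T$. Then $\psi$ extends to a continuous embedding $F_\infty\to\bar k_0(\!(\tau^{-1})\!)$.

\begin{prop}[{\cite[Theorem 1.2]{Zy16}}]\label{ST}
Let $\mathbf u\in\bar k_0(\!(\tau^{-1})\!)^\times$ satisfy $\mathbf u^{-1}\psi_T\mathbf u=\tau^m$. For every $a$ in some neighbourhood of $1$ in $F_\infty^\times$, there is an automorphism $\sigma$ of $\bar k_0$ over $k_0\F$ with $\sigma(\mathbf u)=\psi_a\mathbf u$.
\end{prop}

Indeed, $\sigma\mapsto\sigma(\mathbf u)\mathbf u^{-1}$ is the geometric part of the Sato--Tate representation, and the cited theorem shows that its image contains an open group of scalars. The choice of $\mathbf u$ is irrelevant, since two choices differ on the right by a series with coefficients in $\F$.

\section{Characters of the period lattice}

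Let $L\subset C$ be an $A$-lattice, with exponential $e_L$ and Drinfeld module $\psi$. Put $L^\vee=\Hom(L,\F_p)$, a compact $A$-module. Let $\cW$ be the $F_\infty$-vector space of continuous homomorphisms $L\otimes F_\infty\to\F_p$. Restriction $\cW\to L^\vee$ is a local isomorphism, and we identify small elements of the two groups. The next lemma is a form of Poonen's duality \cite{Po96}.

\begin{lem}\label{poonen}
For $\chi\in L^\vee$ there are a unique additive entire function $E_\chi$ and a unique $\xi_\chi\in C$ with
$$E_\chi|_L=\chi,\qquad\wp E_\chi=\xi_\chi e_L.$$
The map $\xi:L^\vee\to C$ is a continuous injective homomorphism, and $\xi_{a\chi}=\psi_a^*(\xi_\chi)$ for $a\in A$.
\end{lem}

\begin{proof}
For $\chi\neq0$, let $e'$ be the exponential of the group $\ker\chi$, and let $w$ be a shortest vector with $\chi(w)=1$. Take $E_\chi=e'/e'(w)$ and $\xi_\chi=1/e'(w)$. Since $|e'(w)|\geqslant|w|$, we have $\xi_\chi\to0$ as $\chi\to0$.

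Suppose that $E|_L=0$ and $\wp E=\xi e_L$. If $\xi\neq0$, then $E$ is nonconstant and omits the value $1$, which is impossible. So $\xi=0$ and $E=0$. This gives uniqueness and additivity.

Finally, $\xi_\chi\psi_a(y)=\psi_a^*(\xi_\chi)y+\wp g(y)$ for an additive polynomial $g$. Hence $E_{a\chi}(x)=E_\chi(ax)-g(e_L(x))$.
\end{proof}

\begin{prop}\label{AL}
Let $Y\subseteq C^t$ be a Zariski closed subgroup, and let $\cK=\xi^{-1}(Y)\subseteq(L^\vee)^t$.
\begin{enumerate}
\item[\rm(a)] Near $0$, the group $\cK$ coincides with an $F_\infty$-subspace $Z\subseteq\cW^t$.
\item[\rm(b)] Some open subgroup of $\cK$ is an $A$-submodule.
\item[\rm(c)] Let $c_1,\dots,c_t\in F_\infty$. If $(c_i\chi)_i\in Z$ for one nonzero $\chi\in\cW$, then this holds for all $\chi\in\cW$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $Y$ is defined by finitely many rows $g\in C\{\tau\}^t$. Let $k_0$ be a finitely generated field over which $\psi$ and these rows are defined. Put $m=\deg_\tau\psi_T$ and $Q=p^m$.

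Write $\tau^m\psi_T^*=\sum_{j\leqslant m}p_j\tau^j$, so that $p_0\neq0$. For $\beta=\sum_{k\geqslant0}b_k\tau^k$, the equation $\psi_T^*\beta=\beta\tau^{-m}$ reads
$$b_k^Q=\sum_jp_jb_{k-j}^{p^j}.$$
It has a solution over $\bar k_0$ with $b_0\neq0$, and $|b_k|$ grows at most exponentially in $k$. So $\beta$ is an analytic isomorphism near $0$.

For $a\in F_\infty$ put $[a]=\beta^{-1}\psi_a^*\beta$. This series commutes with $[T]=\tau^{-m}$, so it lies in $\F(\!(\tau)\!)$. That skew field acts on the open unit disc $\mathfrak m\subset C$, and so $\mathfrak m$ is a topological $F_\infty$-vector space. For small $\chi$ put $\eta(\chi)=\beta^{-1}(\xi_\chi)$, and extend this to $\cW$ by $\eta(\chi)=[T^n]\eta(T^{-n}\chi)$. The map $\eta$ is continuous, injective and $A$-linear, hence $F_\infty$-linear.

A small $\chi\in\cW^t$ lies in $\cK$ exactly when $H(\eta(\chi))=0$ for each of the rows $H=g\beta$. Write $H=(\sum_kh_{ik}\tau^k)_i$, where $|h_{ik}|\leqslant B^{p^k}$ for some $B\geqslant1$. Write $H_{\leqslant n}$ for its truncation at $\tau^n$. Let $\cM$ be the left $\F(\!(\tau)\!)$-span of all rows $\pi(H)$, where $\pi:\bar k_0\to\F$ is $\F$-linear and acts on coefficients. Define
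$$Z=\{\chi\in\cW^t:\ h(\eta(\chi))=0\text{ for all }h\in\cM\}.$$

\emph{Step 1: $Z$ is an $F_\infty$-subspace.} Apply Proposition \ref{ST} to $\mathbf u=(\beta^*)^{-1}$. For each $a$ near $1$ it gives $\sigma$ with $\sigma\beta=\beta[a]$. Then
$$\pi(H)[a]=\pi(H[a])=(\pi\circ\sigma)(H)\in\cM.$$
The elements $a$ with $\cM[a]\subseteq\cM$ form a subfield, because $\cM$ has finite dimension. This subfield is open, so it is $F_\infty$. Hence $Z$ is a subspace.

Taking $a=T$ gives $\tau^m\cM\tau^{-m}=\cM$. Since $\cM$ is $\tau$-adically closed, it is also stable under the action of $\Gal(\F/\F_Q)$ on coefficients.

\emph{Step 2: small elements of $Z$ lie in $\cK$.} Fix $n$. Among the $h_{ik}$ with $k\leqslant n$, choose an $\F$-basis $(e_\nu)$ of their span, and choose linear forms $\pi_\nu$ dual to it. Then
\begin{equation}\label{trunc}
H_{\leqslant n}=\sum_\nu e_\nu\,\pi_\nu(H)_{\leqslant n}.
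\end{equation}
Let $\chi\in Z$ with $\rho=\max_i|\eta(\chi_i)|<1/B$. Each $\pi_\nu(H)$ kills $\eta(\chi)$, so $|H_{\leqslant n}(\eta(\chi))|\leqslant B^{p^n}\rho^{p^{n+1}}$. This tends to $0$.

\emph{Step 3: small elements of $\cK$ lie in $Z$.} Suppose not. By Step 2, a fixed complement $Z'$ of $Z$ contains nonzero elements $\chi_j\in\cK$ tending to $0$. After passing to a subsequence, there are $n_j\to\infty$ with $T^{n_j}\chi_j\to\chi\in Z'\setminus\{0\}$. Put $Q_j=Q^{n_j}$. We may assume that the automorphisms $y\mapsto y^{1/Q_j}$ of $\F$ converge to some $\omega\in\Gal(\F/\F_Q)$.

Put $\eta_j=\eta(T^{n_j}\chi_j)$, so that $\eta(\chi_j)=\eta_j^{Q_j}$. Taking the $Q_j$-th root of $H(\eta(\chi_j))=0$ gives
$$\sum_{i,k}h_{ik}^{1/Q_j}\eta_{j,i}^{p^k}=0.$$
Fix $\rho<1$ larger than the absolute values of the coordinates of $\eta(\chi)$. For large $j$, the terms with $k>n$ have absolute value at most $\rho^{p^{n+1}}$. By \eqref{trunc}, the numbers $y_\nu=\omega\pi_\nu(H)_{\leqslant n}(\eta(\chi))$ therefore satisfy
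$$\limsup_j\Big|\sum_\nu e_\nu^{1/Q_j}y_\nu\Big|\leqslant\rho^{p^{n+1}}.$$
Lemma \ref{frob} gives $|y_\nu|\leqslant\rho^{p^{n+1}}$ for all $\nu$.

For any $\pi$, the number $\omega\pi(H)_{\leqslant n}(\eta(\chi))$ is an $\F$-linear combination of the $y_\nu$. Letting $n\to\infty$, we find that $\omega\cM=\cM$ kills $\eta(\chi)$. Thus $\chi\in Z$, a contradiction. This proves (a).

\emph{Step 4.} As $\mathcal B$ runs through smaller and smaller compact open subgroups of $Z$, the Zariski closure of $\xi(\mathcal B)$ stabilizes at a subgroup $Y_0\subseteq Y$. Each $\psi_a^*$ is Zariski continuous and $aZ\subseteq Z$, so $\psi_a^*(Y_0)\subseteq Y_0$. Then $\xi^{-1}(Y_0)$ is the submodule required in (b).

In (c), for each $h\in\cM$ the element $\sum h_i[c_i]$ of the skew field $\F(\!(\tau)\!)$ kills $\eta(\chi)\neq0$. So it is zero.
\end{proof}

\section{Monodromy at a cusp}

We return to the situation of subsection \ref{mon}. The curve $X$ is affine, and we call its points at infinity \emph{cusps}. After raising the level, $\phi$ has stable reduction at each cusp. The stable rank $s$ is less than $r$, because $X\to M$ is finite. Put $t=r-s$.

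Take a closed disc $D$ with parameter $u$ centred at a cusp, and a stable model of $\phi$ over $D$. Its exponential $e$ is entire, with coefficients in $\mathcal O(D)$ and derivative $1$. The zeros of $e$ at $u=0$ form a lattice $L$ of rank $s$. Lift an $\F_q[T]$-basis of $L$ by Hensel's lemma and shrink $D$. Then every $w\in L$ extends to a holomorphic zero $w(u)$, depending $A$-linearly on $w$, and $|w(u)|=|w(0)|$ for all $w\in L\otimes F_\infty$.

Let $\tD$ be a component of the preimage in $\tX$ of the punctured disc $D^*$. On $\tD$ we normalize $z$ so that $z(\Lambda)$ is the zero set of $e$. The sections $w(u)$ identify $L$ with a submodule of $\Lambda$. It is saturated, since $e(w(u)/a)$ vanishes at $u=0$ if it vanishes on $D^*$.

We call $W=L\otimes F$ a \textbf{cuspidal subspace}, and $\tD$ a \textbf{cusp region} belonging to $W$. There are finitely many of each modulo $\Delta$. The restriction of $N_z$ to $W_\infty$ is constant on $\tD$.

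Write $e_L$ for the exponential of the varying lattice $z(L)$, and put
$$\lambda_v=e_L(z(v))\quad(v\in\Lambda/L),\qquad R=\big(\log(1/|u|)\big)^{1/s}.$$
If $x$ is a shortest element of $x+z(L)$ and $|x|$ is large, then
\begin{equation}\label{growth}
\log|e_L(x)|=\log|x|+\sum_{0<|z(w)|<|x|}\log|x/z(w)|\asymp|x|^s.
\end{equation}

\begin{lem}\label{cusp}
After raising the level and shrinking $D$, the following hold.
\begin{enumerate}
\item[\rm(a)] The stabilizer of $\tD$ in $\Delta$ is $1+U$, for an additive group $U\subseteq\Hom(\Lambda/L,L)$.
\item[\rm(b)] For $v\notin L$, the function $\lambda_v$ is a unit on $D^*$ with a pole at $0$.
\item[\rm(c)] As $u\to0$, the quotient norm of $N_z$ on $V_\infty/W_\infty$ is $\asymp R\,|\cdot|$, for a fixed norm $|\cdot|$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots of $\phi_T$ that stay bounded as $u\to0$ are the $e(z(w)/T)$ with $w\in L$. By the Newton polygon, all other roots $x$ satisfy $\log|x|\asymp R^s$.

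Let $v$ be a shortest vector of $\Lambda\setminus L$. Its length tends to infinity as $u\to0$. So $v\notin L+T\Lambda$, since otherwise division by $T$ and reduction modulo $L$ would give a shorter one. The functions $e$ and $e_L$ have the same zeros in $|x|<N_z(v)$. Hence
$$R^s\ll\log|e(z(v)/T)|\ll N_z(v)^s.$$

Next let $v'$ be the longest vector in an orthogonal $\F_q[T]$-basis of $\Lambda$. Then $z(v')/T$ is shortest in its class modulo $z(\Lambda)$, and so
$$N_z(v')^s\ll\log|e(z(v')/T)|\ll R^s.$$
Thus the nonzero vectors of $\Lambda/L$ have quotient norm $\gg R$, and $\Lambda$ is generated by vectors of norm $\ll R$.

Fix a large integer $k$ and let $\Sigma_z=\{v\in\Lambda/L:|\lambda_v|\leqslant|u|^{-k}\}$. By \eqref{growth}, this set generates $\Lambda/L$ and has bounded size. Write $e=\bar e\circ e_L$, so that the $\lambda_v$ are the zeros of $\bar e\in\mathcal O(D)[\![\tau]\!]$. Then $\#\Sigma_z$ is the largest degree of a dominant term of $\bar e(x)$ on $|x|=|u|^{-k}$. Only finitely many coefficients of $\bar e$ are involved, and each has absolute value ${\rm const}\cdot|u|^j$ near $0$. So $\#\Sigma_z$ is constant after shrinking $D$.

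The conditions $v\in\Sigma_z$ are closed and locally finite in $z$. Hence $\Sigma_z$ itself is constant on $\tD$. The stabilizer of $\tD$ therefore acts on $\Lambda/L$ through a finite group, and it acts trivially on $L$. Raising the level gives (a).

Now $\lambda_v$ descends to a unit on $D^*$. It is therefore meromorphic at $0$, and it is unbounded by \eqref{growth}. This is (b).

The constancy of $\Sigma_z$ gives the upper bound in (c). The lower bound on lattice vectors shows that the unit ball of the quotient norm has volume $\ll R^{-t}$. Together with the upper bound, this gives the lower bound in (c).
\end{proof}

\begin{prop}\label{local}
There is an $F$-subspace $\fu\subseteq\Hom(V/W,W)$ such that $U$ is commensurable with $\fu\cap\End(\Lambda)$. Moreover $\fu_\infty v=W_\infty$ for every $v\in V_\infty\setminus W_\infty$.
\end{prop}

\begin{proof}
Choose $v_1,\dots,v_t\in\Lambda$ forming a basis of $V/W$, and embed $U$ in $L^t$ by evaluation at them. Apply Lemma \ref{poonen} to the varying lattice $z(L)$. The formulas in its proof show that $E_\chi$ and $\xi_\chi$ are holomorphic in $u\in D$, and that $|\xi_\chi|$ is constant on $D$.

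For $\chi\in(L^\vee)^t$, the function $y=\sum E_{\chi_i}(z(v_i))$ on $\tD$ satisfies
$$\wp y=g_\chi,\qquad\text{where }g_\chi=\sum\xi_{\chi_i}\lambda_{v_i}.$$
An element $1+n$ of the stabilizer changes $y$ by $\pm\chi(n)$. Hence $\chi$ lies in the annihilator $U^\perp$ exactly when $g_\chi\in\wp\,\mathcal O(D^*)$.

Let $\cK$ be the group of $\chi$ for which the polar part of $g_\chi$ lies in $\wp(u^{-1}C[u^{-1}])$. A solution $y$ on $D^*$ has moderate growth, so $U^\perp\subseteq\cK$. For small $\chi$ the regular part of $g_\chi$ has norm less than $1$, so it lies in $\wp\,\mathcal O(D)$. Thus $U^\perp$ is open in $\cK$.

We claim that $\cK$ has the form considered in Proposition \ref{AL}, for the lattice at $u=0$. If $a_k$ is the coefficient of $u^{-k}$ in $g_\chi$, then $\cK$ is defined by the finitely many equations
\begin{equation}\label{AS}
\sum_j(a_{kp^j})^{1/p^j}=0\qquad(k\geqslant1,\ p\nmid k).
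\end{equation}
So it suffices to show that each Taylor coefficient of $\xi_\chi$, for $\chi\in L^\vee$, is a fixed additive polynomial in $\xi_\chi(0)$.

Let $\psi$ be the Drinfeld module of $z(L)$, and let $m=\deg_\tau\psi_T$. The operator $P=\tau^{mj}\psi_{T^j}^*$ lies in $\mathcal O(D)\{\tau\}$, and its constant term is a unit. Moreover $P(\xi_\chi)=\xi_{T^j\chi}^{p^{mj}}$ is constant modulo $u^{p^{mj}}$. Comparing coefficients expresses each Taylor coefficient of positive order less than $p^{mj}$ as an additive polynomial in the earlier ones. This proves the claim.

By Proposition \ref{AL}(b) and Pontryagin duality, $U$ is commensurable with an $A$-submodule of $L^t$. Let $\fu$ be its span. The annihilator of $\fu_\infty$ is the space $Z$ of Proposition \ref{AL}(a).

Suppose that $\fu_\infty v\neq W_\infty$ for some nonzero $v=\sum c_iv_i$. Then $(c_i\chi)_i\in Z$ for some $\chi\neq0$, hence for all $\chi$. So $\fu_\infty v=0$. The common kernel of $\fu$ is defined over $F$, so we may take $c_i\in A$.

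All small $\chi\in L^\vee$ now kill $Uv$, and therefore $\xi_\chi\lambda_v$ satisfies \eqref{AS}. Let $kp^j$, with $p\nmid k$, be the order of the pole of $\lambda_v$. Then $|a_{kp^j}|\asymp|\xi_\chi|$, while every coefficient is $\ll|\xi_\chi|$. For small $\chi\neq0$ the term $(a_{kp^j})^{1/p^j}$ dominates in \eqref{AS}. This is a contradiction.
\end{proof}

\section{Some algebraic group theory}

In this section $r\geqslant3$, and $\Delta\subseteq\SL(\Lambda)$ is any Zariski dense subgroup. We call an $F$-subspace $\fu\subset\End(V)$ with $\fu^2=0$ \textbf{virtual} if $1+n\in\Delta$ for all $n$ in a finite index subgroup of $\fu\cap\End(\Lambda)$. Subspaces and $\Delta$-conjugates of virtual spaces are virtual. So is a sum of virtual spaces, if its square is zero.

The next result reduces to the case where $\Delta$ contains a lattice of a horospherical subgroup. That case is a well known source of arithmeticity; see \cite{BM20} and the references there.

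\begin{prop}\label{group}
Let $0\neq W\subsetneq V$, and let $\fu\subseteq\Hom(V/W,W)$ be virtual, with $\fu v=W$ for all $v\in V\setminus W$. Unless $\dim\fu=\dim W=r/2$, the group $\Delta$ has finite index in $\SL(\Lambda)$.
\end{prop}

\begin{proof}
Put $s=\dim W$ and $t=r-s$. The hypothesis says that $\ell(\fu v)\neq0$ whenever $v\notin W$ and $\ell\notin W^\perp$. This is symmetric under transposition. So $\ell\circ\fu=W^\perp$ for $\ell\notin W^\perp$, and we may assume $s\leqslant t$. Then $t\geqslant2$ and $\dim\fu>s$.

\emph{Step 1.} Let $w_1,\dots,w_s$ be a basis of $W$, and let $W_j$ be the span of its first $j$ vectors. Let $\Delta_j$ be the subgroup of $\Delta$ that preserves $W_1,\dots,W_j$ and acts trivially on the successive quotients. We show by induction that $\Delta_j$ has dense image in $\SL(V/W_j)$ for $0\leqslant j\leqslant s$.

Assume this for some $j<s$, and let $\fu_j$ be the image of $\fu$ in $\End(V/W_j)$. We have $\dim\fu_j>s-j$. For $j=0$ this is known. For $j>0$, composing with a form that vanishes on $W_j$ but not on $W$ gives $\dim\fu_j\geqslant t\geqslant s$.

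We now work over $\bar F$. Let $v$ be the class of $w_{j+1}$, and let $P\subset\SL(V/W_j)$ be its stabilizer. The elements $g\in\SL(V/W_j)$ with $g\fu_jg^{-1}v=g(W/W_j)$ form a nonempty open set $O$ with $PO=O$. Over $O$, the spaces
$$\mathfrak k_g=\{n\in g\fu_jg^{-1}:nv=0\}$$
form a vector bundle of positive rank.

Let $H\subseteq P$ be the Zariski closure of the image of $\Delta_{j+1}$. If $g\in O$ comes from $\Delta_j$, then $1+\mathfrak k_g\subseteq H$, because $\fu$ is virtual. By density this holds for all $g\in O$. These groups generate a normal subgroup of $P$. A nonzero $n\in\mathfrak k_g$ has image in $g(W/W_j)$, which does not contain $v$. So $1+n$ is a nontrivial unipotent on $V/W_{j+1}$. Hence $H$ maps onto $\SL(V/W_{j+1})$, which completes the induction.

\emph{Step 2.} Some term of the derived series of $\Delta_s$ acts trivially on $W$, and it is still dense in $\SL(V/W)$. The conjugates of $\fu$ under this group span a space of the form $W''\otimes(V/W)^*$. Here $W''=W$, since $\fu v=W$. So $\Hom(V/W,W)$ is virtual.

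\emph{Step 3.} For $w\neq0$, let $S(w)$ be the space of $\ell\in w^\perp$ for which $F(w\otimes\ell)$ is virtual. Suppose that $\ell\in S(w)$, $\ell'\in S(w')$, $\ell'(w)=0$ and $\ell(w')\neq0$. Then $\ell'\in S(w)$, because
$$[1+a\,w\otimes\ell,\ 1+b\,w'\otimes\ell']=1+ab\,\ell(w')\,w\otimes\ell'.$$
Fix $0\neq w\in W$. By Step 2 it follows that $S(w)\supseteq(W'+Fw)^\perp$ for every conjugate $W'\neq W$. Since $s+2\leqslant r$, any given plane meets some conjugate $W'$ trivially. Therefore $S(w)=w^\perp$.

\emph{Step 4.} Choose a basis of $V$ inside $\Delta w$. In this basis the groups $H_{ij}=\{a\in A:1+aE_{ij}\in\Delta\}$ have finite index in $A$, and $H_{ij}H_{jk}\subseteq H_{ik}$ for distinct $i,j,k$.

For a character $\chi$ of $A/H_{ik}$, the bilinear form $\chi(ab)$ vanishes on $H_{ij}\times H_{jk}$, so it has finite rank. Its radical is a nonzero ideal contained in $\ker\chi$. Thus all the $H_{ik}$ contain one nonzero ideal $\fa$.

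The elementary matrices of level $\fa$ generate a group containing the normal closure of the elementary matrices of level $\fa^2$ \cite{Ti76}. For $r\geqslant3$ over a function field, this normal closure is the principal congruence subgroup of level $\fa^2$ \cite{BMS67}.
\end{proof}

\section{Cusps of half rank}

We now prove Theorem \ref{arith}. Suppose throughout this section that $\Delta$ has infinite index in $\Gamma$.

By Propositions \ref{dense}, \ref{local} and \ref{group}, every cuspidal $W$ has dimension $s=r/2\geqslant2$, and its space $\fu$ has dimension $s$. By Proposition \ref{group} again, $\fu$ is the largest virtual subspace of $\Hom(V/W,W)$. We denote it by $\fu_W$. It is normalized by the stabilizer $\Delta_W$ of $W$.

Evaluation at any $v\in V_\infty\setminus W_\infty$ is bijective on $\fu_{W,\infty}$. So every nonzero $n\in\fu_{W,\infty}$ is an isomorphism $V_\infty/W_\infty\to W_\infty$. By compactness,
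\begin{equation}\label{conf}
|ny|\asymp\|n\|\,|y|,\qquad|\det n|\asymp\|n\|^s.
\end{equation}

\subsection{The cuspidal subspaces}

\begin{lem}\label{disjoint}
Distinct cuspidal subspaces are complementary.
\end{lem}

\begin{proof}
Suppose not, and choose $W\neq W'$ with $I=W\cap W'$ as large as possible. Take $v\in W\setminus I$ and $n'\in\fu_{W'}$ with $0\neq n'v\in I$. For infinitely many $c\in A$ we have $\gamma=1+cn'\in\Delta$. Then $\gamma W\cap W$ is larger than $I$, so $\gamma W=W$.

Thus $n'$ induces square zero maps $a\neq0$ on $W$ and $b$ on $V/W$. For $n\in\fu_W$ we have $(1+ca)n(1-cb)\in\fu_W$. Varying $c$ shows that $anb$ and $an-nb$ lie in $\fu_W$.

The map $anb$ is singular, so it vanishes for all $n$. Since $a\neq0$, this forces $b=0$. Then $an\in\fu_W$ is singular and nonzero for $n\neq0$, a contradiction.
\end{proof}

\begin{lem}\label{finite}
The subgroup $\Delta_W^0$ acting trivially on $W$ and on $V/W$ has finite index in $\Delta_W$.
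\end{lem}

\begin{proof}
Let $\gamma\in\Delta_W$ induce $a$ on $W$ and $b$ on $V/W$. Both preserve lattices, so $|\det a|=|\det b|=1$. By \eqref{conf} we have $|a^{-1}nby|\asymp\|n\|\,|y|$, uniformly in $\gamma$.

For unit vectors $y$ and $w$, choose $n$ with $nby=w$. This gives $|a^{-1}w|\,|by|\asymp1$. So $a$ and $b$ each stretch all vectors by comparable factors. They are therefore bounded, and lie in finite sets.
\end{proof}

\subsection{Poisson kernels}

Fix a Haar measure on $V_\infty$ and a nontrivial complex character $\varepsilon$ of $F_\infty$. For $z\in\tX$, let $B(\rho)$ be the closed ball of radius $\rho$ for $N_z$. For $0\neq\ell\in V_\infty^*$, let $\rho_0$ be the least radius for which $\varepsilon\circ\ell$ is nontrivial on $B(\rho_0)$. Define
\begin{equation}\label{poisson}
P_\ell(z)=\int_0^{\rho_0}\vol B(\rho)\,\frac{d\rho}{\rho}=-\int_B\varepsilon(\ell(y))\log N_z(y)\,dy.
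\end{equation}
Here $B$ is any compact open subgroup containing $B(\rho_0)$. The equality follows from Fubini's theorem when $B=B(\rho_0)$, and the other cosets of $B(\rho_0)$ contribute zero.

The first expression shows that $P_\ell$ is positive and independent of the scaling of $N_z$. It also gives $P_{\gamma\ell}(\gamma z)=P_\ell(z)$ and
\begin{equation}\label{size}
P_\ell(z)\asymp\vol B(\rho_0)\asymp\vol B(1)\cdot N_z^*(\ell)^{-r},
\end{equation}
where $N_z^*$ is the dual norm.

For $z$ in a compact set, the functions $\log|z(y)/z(y')|$ are finite in number up to additive constants. So the second expression shows that $P_\ell$ is harmonic.

For $0\neq\ell\in\Lambda^*$ the orbit $\Delta\ell$ is infinite and discrete. Hence $\inf P_\ell=0$, by \eqref{size}.

\begin{lem}\label{slopes}
The slopes of $\log P_\ell$ are bounded on $\tX$.
\end{lem}

\begin{proof}
By \eqref{poisson} with $B=B(2\rho_0)$ and by \eqref{size}, it suffices to bound the slopes of all the functions $\log|z(y)/z(y')|$. On a compact set this is clear. By equivariance it remains to bound the slopes of $\log|z(y)|$ on a cusp region, for small $u$.

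Fix such a point $z$. The covering radius of $\Lambda$ for $N_z$ is $\ll R$. After scaling $y$, we can therefore find $v\in\Lambda$ with
$$N_z(y-v)<N_z(y)\ll R.$$
Then $|z(y)|=|z(v)|$ near $z$. By Lemma \ref{cusp}(c), the class of $v$ lies in a fixed finite subset of $\Lambda/L$.

Suppose that $\log|z(v)|$ has slope $\sigma\neq0$ on a short segment. Then $v\notin L$. At a general point of the segment, $z(v)$ is shortest in its class modulo $z(L)$. By \eqref{growth}, $\log|\lambda_v|$ has slope $\gg|\sigma|R^s$ in absolute value there.

On $D^*$ the slopes of $\log|\lambda_v|$ are bounded by the order of its pole. So it suffices to show that stabilizers of points have order $\ll R^s$. If $1+n$ fixes $z$, then it preserves $N_z$, so $N_z(nv_1)\ll R$. There are $\ll R^s$ such vectors in $L$, and $n\mapsto nv_1$ has finite kernel on $U$.
\end{proof}

By \eqref{size} and Lemma \ref{cusp}(c), on a cusp region belonging to $W$ we have
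\begin{equation}\label{atcusp}
P_\ell\asymp R^s|\ell|^{-r}\quad(0\neq\ell\in W^\perp),\qquad P_\ell\ll R^{-s}\quad(\ell\in\Lambda^*\setminus W^\perp).
\end{equation}

Let $0\neq\ell\in\Lambda^*$ and $\delta>0$. For any $R_0$, the space $\tX$ is covered by the $\Delta$-translates of a compact set and by the parts $R>R_0$ of the cusp regions. On that compact set only finitely many of the $P_{\gamma\ell}$ reach $\delta$. Taking $R_0$ large, we obtain the following.

\begin{itemize}
\item[$(\ast)$] The set $\{P_\ell\geqslant\delta\}$ is covered by the translates of one compact set under the stabilizer of $\ell$, together with the parts $R>R_0$ of those cusp regions whose subspace is killed by $\ell$.
\end{itemize}

If $\ell\in W^\perp$, then $W$ is the only cuspidal subspace killed by $\ell$, by Lemma \ref{disjoint}. So the stabilizer of $\ell$ lies in $\Delta_W$. By Lemma \ref{finite}, we may use $\Delta_W^0$ in place of this stabilizer in $(\ast)$, and only finitely many cusp regions occur modulo $\Delta_W^0$.

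\begin{lem}\label{cover}
\begin{enumerate}
\item[\rm(a)] Every $\ell\in V^*$ lies in $W^\perp$ for some cuspidal $W$.
\item[\rm(b)] The ratio $N_z^*/N_{z'}^*$ varies by at most a bounded factor on $W^\perp\setminus\{0\}$. The bound is independent of $z,z'\in\tX$ and of the cuspidal subspace $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise we may take $\ell\in\Lambda^*$, and $P_\ell$ attains its maximum by $(\ast)$. Then $P_\ell$ is a positive constant, contradicting $\inf P_\ell=0$.

(b) By equivariance we may fix $W$. Let $\ell,\ell'$ be nonzero elements of $W^\perp\cap\Lambda^*$. By \eqref{atcusp} there is a constant $c_1$, independent of $\ell$ and $\ell'$, such that
$$g=|\ell|^rP_\ell-c_1|\ell'|^rP_{\ell'}$$
is negative for large $R$ on all cusp regions belonging to $W$. The function $g$ is harmonic and $\Delta_W^0$-invariant.

If $g$ were positive somewhere, it would attain its maximum by $(\ast)$, and would be a positive constant. This contradicts $\inf P_\ell=0$. So $g\leqslant0$, and (b) follows from \eqref{size}.
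\end{proof}

\subsection{Proof of Theorem \ref{arith}}

Fix a cuspidal $W$ and independent vectors $w,w'\in W$. Put $f=z(w)/z(w')$. This function is $\Delta_W^0$-invariant. It is nonconstant on $\tX$, because $\Delta$ acts irreducibly on $V\otimes C$.

We first show that $f$ is bounded. For $\ell\notin W^\perp$, write $\bar\ell=\ell|_W$ and $\mu_z(\ell)=N_z^*(\ell)/|\bar\ell|$. Fix $z_0\in\tX$, and let $z'=(1+n)z_0$ with $n\in\fu_W$ and $1+n\in\Delta$. For given $\ell$ and large $n$, \eqref{conf} gives $N_{z'}^*(\ell)\asymp\|n\|\,|\bar\ell|$, with constants independent of $\ell$. By Lemma \ref{cover}(b), the function $\mu_z$ therefore varies by a uniformly bounded factor on $W'^\perp\setminus\{0\}$, for every cuspidal $W'\neq W$.

The function $\mu_z$ is locally constant, and its minimum is attained at some $\ell\in V^*\setminus W^\perp$. By Lemma \ref{cover}(a), this $\ell$ lies in some $W'^\perp$. By Lemma \ref{disjoint}, restriction maps $W'^\perp$ onto $W^*$. So the quotient norm of $N_z^*$ on $W^*$ is within a bounded factor of $(\min\mu_z)\,|\cdot|$. This quotient norm is dual to $N_z|_W$. Hence $f$ is bounded.

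On each cusp region belonging to $W$, the function $f$ comes from a holomorphic function on the full disc. It has only finitely many limit values at these cusps. Let $h$ be a nonzero polynomial in $f$ vanishing at those values. Take $0\neq\ell\in W^\perp\cap\Lambda^*$ and put
$$g=\log|h|+\delta\log P_\ell.$$
By Lemma \ref{slopes} we may choose $\delta>0$ so that the second term has slopes of absolute value less than $1$.

On the cusp regions belonging to $W$ we have $g\leqslant-R^s+O(\log R)$. Everywhere we have $g\leqslant O(1)+\delta\log P_\ell$. By $(\ast)$, the function $g$ attains its maximum.

At a maximum point, the slopes of $\log|h|$ are integers less than $1$ that sum to zero. So they all vanish, and $|h|$ is constant nearby. Then $P_\ell$ has a local maximum, so it is constant nearby too. The maximum set is thus open and closed, and $g$ is constant. This contradicts $\inf P_\ell=0$, and the theorem is proved.\qed

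\section{Gonality and the index of Galois images}

\subsection{Gonality of division curves}

The next lemma is a version for correspondences of the principle that treewidth bounds gonality from below \cite{DG20}.

\begin{lem}\label{tree}
Let $Y$ be a smooth connected projective curve over $C$, with distinct $C$-points $y_1,\dots,y_n$. Suppose that whenever at most $d$ points are removed from $Y^{\an}$, some component contains more than $n/2$ of the $y_i$. Let $\pi:Y'\to Y$ and $f:Y'\to B$ be finite morphisms of smooth connected projective curves, where $B$ has good reduction. Then $\deg f>d$.
\end{lem}

\begin{proof}
Suppose that $\deg f\leqslant d$, and put $\Sigma_i=f(\pi^{-1}y_i)$. These sets span a finite subtree of $B^{\an}$, which we root at some vertex. Choose a lowest vertex $b$ such that the part of the tree at or below $b$ meets more than $n/2$ of the $\Sigma_i$.

Let $\mathcal G$ be the component of $Y^{\an}\setminus\pi(f^{-1}b)$ containing more than $n/2$ of the $y_i$. For some $y_i\in\mathcal G$ there is $y'\in\pi^{-1}y_i$ with $f(y')$ strictly below $b$, say at or below the child $b'$.

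The component of $\pi^{-1}\mathcal G$ containing $y'$ maps onto $\mathcal G$. Its image under $f$ is connected and avoids $b$. So for every $y_j\in\mathcal G$, the set $\Sigma_j$ has a point at or below $b'$. This contradicts the choice of $b$.
\end{proof}

\begin{prop}\label{gon}
Let $K$ be the function field of a curve over $C$, and let $\phi$ be a non-isotrivial Drinfeld module over $K$ with structure map $A\subset C$. There is a constant $c_0$ with the following property. If a finite extension $K'/K$ contains the function field of a curve $B$ with good reduction, then
$$[\rho_\phi(G_K):\rho_\phi(G_{K'})]\leqslant c_0\,[K':C(B)].$$
\end{prop}

\begin{proof}
We may replace $K$ by a finite extension, at the cost of the square of its degree in $c_0$. We may also replace $\phi$ by an isogenous module, since this does not change the torsion field. After these changes we may assume that $\End_{\bar K}(\phi)$ is a maximal order \cite[\S4.7]{Go96}, and we take it as the new coefficient ring $A$. The new rank $r$ is at least $2$, because modules of rank $1$ are isotrivial.

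Adjoin a level structure, and let $X$ be the normalization in $K$ of the closure of the moduli point in $M$. We are now in the situation of subsection \ref{mon}. If $r=2$, it suffices to treat $X=M$, so that $\Delta=\Gamma$.

There are a finite set $S\subset\Delta$ and $h>0$ with the following property. For every subgroup $\Delta'$ as in subsection \ref{mon}, each set $J$ of at most half the vertices of the Schreier graph of $(\Delta'\backslash\Delta,S)$ has at least $h\,\#J$ boundary edges. For $r\geqslant3$ this holds because $\Delta$ is a lattice in $\SL_r(F_\infty)$ by Theorem \ref{arith}, and so has property (T) \cite{BHV08}. For $r=2$ it is property $(\tau)$ for congruence subgroups, which follows from Drinfeld's proof of the Ramanujan conjecture \cite{Dr88,Lu94}.

Fix a $C$-point $z_0\in\tX$, and for each $\gamma\in S$ fix a path in $\tX$ from $z_0$ to $\gamma z_0$. By proper discontinuity, there is a constant $\kappa$ such that every point of $\tX$ lies on at most $\kappa$ of the $\Delta$-translates of these paths, counted with multiplicity.

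Let $n$ be the index to be bounded. The group $\rho_\phi(G_{K'})$ defines a cover $\Delta'\backslash\tX$ of degree $n$ whose function field lies in $K'$. Let $Y$ be its compactification. The image of $\Delta z_0$ consists of $n$ points of $Y$. The translated paths join them according to the Schreier graph, and each point of $Y^{\an}$ lies on at most $\kappa$ of these paths.

Removing $d$ points from $Y^{\an}$ therefore cuts at most $\kappa d$ edges. If no component of the remaining graph has more than $n/2$ vertices, then $hn\leqslant2\kappa d$. Lemma \ref{tree} now gives $[K':C(B)]\geqslant hn/(2\kappa)$.
\end{proof}

\subsection{Proof of the main theorem}

Embed $\bar k$ in $C$ over $F$. Geometric Galois images do not change under this extension of constants. Curves defined over $\F$, including $\mathbb P^1$, have good reduction over $C$. Let $c_0$ be the constant of Proposition \ref{gon}, and put $c=2c_0$.

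(1) Take $B=\mathbb P^1$ in Proposition \ref{gon}.

(2) The group $G_\fa$ has finitely many subgroups. Suppose that $G_{\fa,x}$ is conjugate to $H$ for infinitely many $x$ of degree at most $d$. Let $X_H\to X$ be the connected cover attached to $H$, let $k_H$ be its field of constants, and put $e=[k_H:k]$.

Each of these points lifts to $X_H$ with the same residue field. So $X_H$ has infinitely many points of degree at most $d/e$ over $k_H$. By Proposition \ref{frey}, a geometric component of $X_H$ is dominated by a curve of degree at most $2d/e$ over a curve defined over $\F$. That component has degree $[G_\fa:H]/e$ over $X_{\bar k}$. Proposition \ref{gon} gives $[G_\fa:H]\leqslant2c_0d$.

(3) Let $G$ be the generic projective image. It is open, by Proposition \ref{dense} and because $p\nmid r$. Let $P\subseteq G$ be a principal congruence subgroup that is a pro-$p$ group. Since $\mathfrak{pgl}_r=\mathfrak{sl}_r$ is perfect, every open subgroup of $P$ has open Frattini subgroup. In particular $G$ is finitely generated, and has only finitely many open subgroups $G'$ of index at most $cd$.

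Choose a principal congruence subgroup $N$, of level $\fa$, inside the Frattini subgroup of every such $G'\cap P$. By (2), for all but finitely many $x$ of degree at most $d$, the image $G_x$ of the fibre is such that $G'=G_xN$ has index at most $cd$. Then $(G_x\cap P)N=G'\cap P$, so $G_x\cap P=G'\cap P$. Hence $G_x\supseteq N$ and $G_x=G'$.\qed

\subsection{Products and division points}

\begin{thm}\label{mixed}
Take finitely many non-isotrivial Drinfeld modules over $X$, each of rank at least $3$ and with geometric endomorphism ring $A$, and finitely many sections of them. Parts {\rm(1)} and {\rm(2)} of the Main Theorem hold for the joint Galois action on their torsion points and on the division points of the sections.
\end{thm}

\begin{proof}
Replace $\tX$ by a component of the analytic cover that trivializes all the period lattices and on which all the sections have logarithms. The proofs above apply once we know that its covering group has property (T). We add the modules one at a time, and then the sections.

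Adding a module extends the group by a normal subgroup of that module's monodromy group. By Theorem \ref{arith} and Margulis' normal subgroup theorem \cite{Ma91}, this subgroup is finite or a lattice. So it has (T), and so does the extension.

Adding a section extends the group by an additive subgroup $\mathcal T\subseteq\Lambda$ that is stable under a congruence subgroup. So $\mathcal T$ is zero or has finite index. In the second case the extension has (T) relative to $\mathcal T$, by Burger's argument \cite{Bu91}. Otherwise the spectral measures of almost invariant vectors would concentrate near the trivial character of $\mathcal T$, and would give an invariant probability measure on $\mathbb P(V_\infty^*)$. A lattice in $\SL_r(F_\infty)$ preserves no such measure. Since the quotient by $\mathcal T$ has (T), so does the extension.
\end{proof}

\appendix

\section{Roots of Frobenius}

\begin{lem}\label{frob}
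Let $e_1,\dots,e_m\in C$ be linearly independent over $\F$, and let $y_1,\dots,y_m\in C$. Then
$$\lim_{n\to\infty}\Big|\sum_\nu e_\nu^{1/p^n}y_\nu\Big|=\max_\nu|y_\nu|.$$
\end{lem}

\begin{proof}
We may assume that $\max|y_\nu|=1$. Put $Q=p^n$. It suffices to bound $|\sum e_\nu y_\nu^Q|$ from below for large $Q$.

Choose elements $y'_\mu$ among the $y_\nu$ whose residues form a basis of the $\F$-span of all the residues. Write $y_\nu\equiv\sum_\mu\alpha_{\nu\mu}y'_\mu$ modulo the maximal ideal, with $\alpha_{\nu\mu}\in\F$. Then
$$\sum_\nu e_\nu y_\nu^Q=\sum_\mu e'_\mu(y'_\mu)^Q+o(1),\qquad e'_\mu=\sum_\nu\alpha_{\nu\mu}^Qe_\nu.$$
The vector $(e'_\mu)$ is nonzero and takes finitely many values as $Q$ varies. Fix one value, divide by its largest entry and pass to residues. It remains to show that $\sum\bar e_\mu\bar y_\mu^Q\neq0$ for large $Q$, when the $\bar y_\mu$ are independent over $\F$ and the $\bar e_\mu$ are not all zero.

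These elements lie in a finitely generated extension $k_1$ of $\F$, and $\bigcap_Qk_1^Q=\F$. So an $\F$-basis of the span of the $\bar e_\mu$ remains independent over $k_1^Q$ for large $Q$. In this basis, some coordinate of the sum is the $Q$-th power of a nontrivial $\F$-linear combination of the $\bar y_\mu$. It is therefore nonzero.
\end{proof}

\section{Points of bounded degree}

The following form of Frey's criterion \cite{Fr94} in characteristic $p$ is essentially contained in the appendix of \cite{CT16}. We include the deduction from the Mordell--Lang theorem.

\begin{prop}\label{frey}
Let $Y$ be a smooth geometrically connected curve over a finitely generated field $k$ of characteristic $p$, with infinitely many closed points of degree at most $d$. Then $Y_{\bar k}$ is dominated by a curve that has a map of degree at most $2d$ onto a curve defined over $\F$.
\end{prop}

\begin{proof}
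After a finite extension of $k$, we may assume that $Y$ is smooth and projective. For some $e\leqslant d$, the variety $\Sym^eY$ has infinitely many $k$-points. We may assume that $\gon(Y_{\bar k})>2e$. Then $\Sym^eY$ embeds in the Jacobian $J$, using one of these points as origin.

The image contains no translate of a nonzero abelian subvariety. Otherwise the divisors $D_a$ in that translate would give a moving linear system $D_a+D_{-a}$ of degree $2e$.

The group $J(k)$ is finitely generated. Let $Z$ be a positive dimensional component of the Zariski closure of the $k$-points of $\Sym^eY$. By Hrushovski's theorem \cite{Hr96}, $Z$ is a translate of $h^{-1}(Z_0)$. Here $h$ is a homomorphism from an abelian subvariety of $J_{\bar k}$ onto an abelian variety $J_0$, and both $J_0$ and $Z_0\subseteq J_0$ are defined over $\F$.

By the previous paragraph $h$ is an isogeny. Choose $h'$ with $hh'=[n]$ for some $n\geqslant1$. Applying $h'$ to a curve in $[n]^{-1}Z_0$, we obtain a nonconstant map $B\to\Sym^eY$ with $B$ defined over $\F$. Some component of the corresponding divisor on $B\times Y$ dominates $Y$, and it has degree at most $e$ over $B$.
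\end{proof}

\end{document}
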